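\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[rm,bf]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pbar}{\overline{p}}

\begin{document}
\title{Empirical bias of extreme-price auctions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterization by \citet{VB-auctions} of the efficient empirical equilibrium payoffs of the winner-bid and loser-bid auctions. The four cases of their theorem reduce to one counting condition. Necessity follows from an induction on a single strategy profile. Sufficiency follows from one explicit family of step functions, with no fixed point theorem and no quantal response model. We also correct a threshold in the statement for the loser-bid auction.
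\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof that two auctions for dissolving a partnership are biased in opposite directions. Two partners bid for an object they own jointly, and the higher bidder buys out the other. The price is the higher bid in the \emph{winner-bid auction} (WB) and the lower bid in the \emph{loser-bid auction} (LB). With commonly known values $v_l<v_h$, the efficient Nash equilibria of either auction produce the prices $v_l/2,\dots,v_h/2$, the \emph{Nash range}.

Which of these prices can be approached by agents who play an action more often than another only if it pays more? The Nash equilibria that are limits of such behavior are called \emph{empirical}. The main theorem of \citet{VB-auctions} answers the question exactly. Up to rounding, WB retains the lowest fifth of the Nash range when $v_l>3v_h/8$, and the prices up to $v_h/4$ otherwise. LB is its mirror image.

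Their proof of necessity first passes to interior approximations, using a theorem from another paper. It then combines an induction along a sequence of profiles with separate arguments for rounding and for boundary cases. Their proof of sufficiency has five cases, each built on fixed points of a perturbed logistic response.

We obtain both directions from one comparison, namely whether the high value agent prefers the price $p$ to the bid $p-1$. She does so only if her opponent bids $p-1$ often enough relative to lower bids. Monotone behavior limits how often this can be, and we write down a profile that attains the limit. The result is a single criterion (Proposition~\ref{prop:main}), and the theorem follows from it by arithmetic. The proof relies on no outside result.

Sec.~\ref{sec:lit} reviews earlier work and Sec.~\ref{sec:model} sets up the model. Sec.~\ref{sec:results} states the results and explains the argument. Sec.~\ref{sec:discussion} compares the two proofs and Sec.~\ref{sec:conclusion} concludes. The proofs are in the Appendix.

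\section{Related literature}\label{sec:lit}

WB and LB belong to the class of auctions of \citet{CGK}. Empirical equilibrium is due to \citet{VB-SP,VB-EE}. It rests on a monotonicity property shared by the logistic and regular quantal response equilibria of \citet{MP} and \citet{GHP}. \citet{BV} test the predicted bias in the laboratory. They also give bounds for an asymmetric tie-breaking rule, by arguments that they describe as modifications of those in \citet{VB-auctions}. We know of no proof of the characterization other than the original one.

We take several ideas from that proof. The interval of bids over which the low value agent must spread her probability is identified there. So is the downward induction that pairs gains with losses on this interval. The uniform distribution on the interval and the first-order trembles that we use appear, alongside a logistic term, in Cases 4 and 5 of their sufficiency proof. Our contribution is to show that the induction can be run on one profile, where it also settles the boundary cases, and that the logistic term can be dispensed with, so that one formula covers all prices.

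\citet{VB-EE} point out that weak monotonicity is the convenient notion for constructing approximations, and we exploit this. Trembles of different orders of magnitude go back at least to \citet{Myerson}. Describing behavior only through the ranking of payoffs is also the approach of \citet{GL}.

\section{Model}\label{sec:model}

Agents $l$ and $h$ have even values $v_l<v_h$ for the object. Let $c_i:=v_i/2$, and let $ES(v):=c_h-c_l$ be the \emph{equity surplus}. Bids are chosen from $B:=\{0,1,\dots,\pbar\}$. As in \citet{VB-auctions},
\[2\leq c_l<c_h\leq\pbar-2.\]
We write $[a,b]$ for the integers from $a$ to $b$, $\one_T$ for the indicator of $T\subseteq B$, and $\delta_b$ for $\one_{\{b\}}$.

\begin{definition}
In WB and LB, the payoffs of agent $i$ when she bids $b$ and her opponent bids $r$ are, respectively,
\[u_i(b,r):=\begin{cases}2c_i-b&\text{if }b>r,\\ c_i&\text{if }b=r,\\ r&\text{if }b<r,\end{cases}
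\qquad\qquad
\hat u_i(b,r):=\begin{cases}2c_i-r&\text{if }b>r,\\ c_i&\text{if }b=r,\\ b&\text{if }b<r.\end{cases}\]
The middle entries are the expected payoffs when a fair coin breaks the tie.
\end{definition}

For weights $w\in\R^B_+$ on the opponent's bids, let $U_i(b|w):=\sum_r u_i(b,r)w(r)$ in WB, and likewise in LB. We do not require the weights to add up to one, since rescaling them does not change the ranking of bids. The expected payoffs at a mixed strategy profile $\sigma$ are $\pi(\sigma)=(\pi_l(\sigma),\pi_h(\sigma))$. The profile is \emph{efficient} if $h$ gets the object with probability one. This is equivalent to $\pi_l(\sigma)+\pi_h(\sigma)=v_h$.

\begin{definition}[\citealp{VB-SP,VB-EE}]
A profile $\sigma$ is \emph{weakly payoff monotone} if, for each agent $i$ and all bids $a$ and $b$,
\[\sigma_i(a)>\sigma_i(b)\ \Longrightarrow\ U_i(a|\sigma_{-i})>U_i(b|\sigma_{-i}).\]
An \emph{empirical equilibrium} is a Nash equilibrium that is a limit of weakly payoff monotone profiles.
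\end{definition}

We often use the contrapositive: a weakly better bid is played weakly more often.

\section{Results}\label{sec:results}

\subsection{Extreme-price auctions and Nash equilibrium}

We need only the following description of efficient equilibria.

\begin{lemma}\label{lem:nash}
Let $\sigma$ be an efficient Nash equilibrium of WB. There is $p\in[c_l,c_h]$ such that $\sigma_h=\delta_p$, the support of $\sigma_l$ lies in $[0,p-1]$, and $\sigma_l(p-1)>0$. In particular, $\pi(\sigma)=(p,v_h-p)$.
\end{lemma}

We call $p$ the \emph{price} of $\sigma$. A price is \emph{empirical} if it is the price of some efficient empirical equilibrium of WB. Efficiency can be read off the payoffs. Thus, $(p,v_h-p)$ is an empirical equilibrium payoff of WB exactly when $p$ is empirical.

\subsection{Empirical equilibrium}

\subsubsection{Empirical equilibrium payoffs}

Given $p\in[c_l,c_h]$, define
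\begin{gather*}
d:=p-1,\qquad t:=d-c_l,\qquad k:=c_h-p,\\
m:=\min\{d,\max\{4t,t+1\}\},\qquad y:=d-m.
\end{gather*}
Thus, $m=0$ if $p=c_l$; $m=1$ if $p=c_l+1$; and $m=\min\{d,4t\}$ otherwise.

\begin{proposition}\label{prop:main}
A price $p\in[c_l,c_h]$ is empirical if and only if
\begin{equation}
k>m\qquad\text{or}\qquad k=m>y.\tag{$*$}\label{eq:star}
\end{equation}
\end{proposition}

Solving \eqref{eq:star} for $p$ gives Theorem~1 of \citet{VB-auctions}.

\begin{theorem}\label{thm:WB}
Let $\sigma$ be an efficient Nash equilibrium of WB. Some empirical equilibrium of WB has payoffs $\pi(\sigma)$ if and only if the applicable condition below holds.
\begin{enumerate}
\item For $ES(v)\leq2$: \ $\pi_h(\sigma)=v_h/2+ES(v)$.
\item For $ES(v)>2$ and $v_l\leq3v_h/8$: \ $\pi_h(\sigma)\geq v_h/2+ES(v)/2+v_l/4-1/2$.
\item For $ES(v)>2$, $v_l>3v_h/8$, and $v_l<7v_h/12-7/6$:
\[\pi_h(\sigma)\geq v_h/2+4ES(v)/5-4/5.\]
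\item For $ES(v)>2$, $v_l>3v_h/8$, and $v_l\geq7v_h/12-7/6$:
\[\pi_h(\sigma)>v_h/2+4ES(v)/5-4/5.\]
\end{enumerate}
\end{theorem}

Reversing the order of the bids turns LB into WB. This gives their Theorem~2, with one threshold corrected.

\begin{theorem}\label{thm:LB}
Let $\sigma$ be an efficient Nash equilibrium of LB, and let
\[\theta:=c_l+5(\pbar-c_l)/8,\qquad \tau:=\pbar-7(\pbar-c_l)/12+7/12.\]
Some empirical equilibrium of LB has payoffs $\pi(\sigma)$ if and only if the applicable condition below holds.
\begin{enumerate}
\item For $ES(v)\leq2$: \ $\pi_l(\sigma)=c_l+ES(v)$.
\item For $ES(v)>2$ and $c_h\geq\theta$: \ $\pi_l(\sigma)\geq c_l+ES(v)/2+(\pbar-c_h)/2-1/2$.
\item For $ES(v)>2$, $c_h<\theta$, and $c_h>\tau$: \ $\pi_l(\sigma)\geq c_l+4ES(v)/5-4/5$.
\item For $ES(v)>2$, $c_h<\theta$, and $c_h\leq\tau$: \ $\pi_l(\sigma)>c_l+4ES(v)/5-4/5$.
\end{enumerate}
\end{theorem}

\begin{remark}
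In place of $\tau$, \citet{VB-auctions} print $\pbar-7(\pbar-c_l)/24-7/12$. The statement is false with that value. For $(v_l,v_h)=(4,16)$ and $\pbar=12$, it would select statement~4 and require $\pi_l>6$. However, this game is the reflection of WB with values $(8,20)$. There, $p=6$ is empirical, because $k=m=4$ and $y=1$. The corresponding empirical equilibrium of LB has $\pi_l=6$.
\end{remark}

\subsubsection{The intuition}

Suppose that $l$ bids according to $x$ and that $h$ raises her bid from $d$ to $p$. She gains $k$ if $l$ bids $d$ or $p$, and loses one unit if $l$ bids below $d$. Behavior near an equilibrium with price $p$ therefore requires
\[k\bigl(x(d)+x(p)\bigr)>\sum_{r<d}x(r).\]
For $p>c_l$, monotonicity bounds the right side from below. Each of the $m$ bids just below $d$ must be at least as likely as $d$. Each of the remaining $y$ bids must be at least as likely as $p$. Hence,
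\[(k-m)x(d)+(k-y)x(p)>0.\]
Since $x(p)$ vanishes in the limit and $x(d)$ does not, the first coefficient decides the sign unless it is zero, and then the second does. This is \eqref{eq:star}.

The number $4t$ arises as follows. By bidding low instead of $d$, agent $l$ gains $2t-j$ when $h$ bids $d-j$, for $j\geq1$. The gains for $j<2t$ offset the losses for $2t<j<4t$, provided that $h$ plays the higher of these bids at least as often as the lower ones.

For the converse, we let $l$ meet all the lower bounds with equality. Weak payoff monotonicity places no restriction on the payoffs of two equally likely bids. Thus, it is enough to check that four sets of bids are each better than their complements.

\section{Discussion}\label{sec:discussion}

Two features account for the shorter argument. In the necessity proof, the original induction bounds $h$'s payoff differences at the limit equilibrium and transfers the bounds back to the sequence. We observe instead that each payoff increment needed for $h$ is at least her increment from $d$ to $p$, which is positive because she mostly bids $p$. This holds at the approximating profile itself, whether or not it is interior. It also keeps track of the small probability $x(p)$, so the boundary cases need no argument of their own.

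In the sufficiency proof, the logistic term of the original construction orders all bids by their payoffs. Since payoffs depend on the strategies being constructed, a fixed point is needed. The definition of empirical equilibrium does not ask for this complete ordering. With step functions, $l$'s strategy can be written down first and $h$'s strategy second.

\section{Conclusion}\label{sec:conclusion}

The efficient empirical equilibrium payoffs of both extreme-price auctions are determined by comparing the three integers $k$, $m$, and $y$. One payoff identity shows that the comparison is necessary and verifies the explicit profiles that show it is sufficient.

\section{Appendix}

Except in the proof of Theorem~\ref{thm:LB}, the auction is WB. Subtracting payoffs for each bid $r$ of the opponent gives, for $a<b$,
\begin{multline}\label{eq:diff}
U_i(b|w)-U_i(a|w)=(c_i-b)\bigl(w(a)+w(b)\bigr)\\
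+\sum_{a<r<b}(2c_i-b-r)w(r)-(b-a)\sum_{r<a}w(r).
\end{multline}
In particular, the increment at a bid $b\geq1$ is
\begin{equation}\label{eq:step}
D_i(b|w):=U_i(b|w)-U_i(b-1|w)=(c_i-b)\bigl(w(b-1)+w(b)\bigr)-\sum_{r<b-1}w(r).
\end{equation}
Note also that against $\delta_p$ with $p\geq c_l$, agent $l$ gets $p$ from each bid below $p$, gets $c_l$ from $p$, and gets less than $c_l$ from each bid above $p$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:nash}}]
By efficiency, each bid in the support of $\sigma_h$ wins for sure. Only the cheapest of them can be optimal, so $\sigma_h=\delta_p$ for some $p$, and $l$ bids below $p$. Each agent $i$ secures at least $c_i$ by bidding $c_i$. Thus, $p\geq c_l$ and $2c_h-p\geq c_h$. If $\sigma_l(p-1)$ were zero, $h$ would win for sure at the lower price $p-1$.
\end{proof}

\begin{proof}[\textbf{Proof of necessity in Proposition~\ref{prop:main}}]
If $p=c_l$, then $k>0=m$. So let $p>c_l$, i.e., $t\geq0$, and let $\sigma$ be an efficient empirical equilibrium with price $p$. By Lemma~\ref{lem:nash}, the strict inequalities
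\[x(d)>k\,x(p),\qquad z(p)>z(d),\qquad U_l(b|z)>U_l(p|z)\ \text{ for each }b<p\]
hold at $(x,z)=(\sigma_l,\sigma_h)$. Thus, they also hold at some weakly payoff monotone profile $(x,z)$, which we fix. By monotonicity, $x(b)\geq x(p)$ for each $b<p$, and
\begin{equation}\label{eq:key}
0<D_h(p|x)=k\bigl(x(d)+x(p)\bigr)-\sum_{r<d}x(r).
\end{equation}

We show by downward induction that $x(a)\geq x(d)$ for each $a\in[y,d]$. Let $y\leq a<d$, and suppose that $x(b)\geq x(d)$ for each $b\in[a+1,d]$. For each such $b$ we also have $x(b-1)\geq x(p)$ and $c_h-b\geq k$. By \eqref{eq:step}, $D_h(b|x)\geq D_h(p|x)>0$. Thus, $z$ is nondecreasing on $[a,d]$. By \eqref{eq:diff} and $t\geq0$,
\[U_l(a|z)-U_l(d|z)\geq\sum_{0<j<d-a}(2t-j)\,z(d-j).\]
If $t=0$, then $m=1$ and the sum is empty. Otherwise, each index satisfies $j<m\leq4t$. Pair each $j>2t$ with the smaller index $4t-j$. The two coefficients are opposite, and the positive one multiplies the weakly greater probability. Thus, the sum is nonnegative, and monotonicity gives $x(a)\geq x(d)$. This completes the induction.

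It follows that $\sum_{r<d}x(r)\geq m\,x(d)+y\,x(p)$. By \eqref{eq:key},
\[(k-m)x(d)+(k-y)x(p)>0.\]
Since $x(d)>k\,x(p)$, this excludes $k<m$. If $k=m$, it forces $k>y$.
\end{proof}

\begin{proof}[\textbf{Proof of sufficiency in Proposition~\ref{prop:main}}]
Assume \eqref{eq:star}. Let $I:=[y,d]$ and $S:=\{b\in B:U_h(b|\one_I)\geq U_h(y|\one_I)\}$. For $\varepsilon>0$, let $l$ and $h$ bid with probabilities proportional to
\[x^\varepsilon:=\one_I+\varepsilon\one_{[0,p]}\qquad\text{and}\qquad z^\varepsilon:=\delta_p+\varepsilon\one_S+\varepsilon^2\one_B,\]
respectively. Call a set of bids a \emph{top set} for an agent if each bid in it pays her strictly more than each bid outside it. We show that for small $\varepsilon$, $S$ and $\{p\}$ are top sets for $h$ against $x^\varepsilon$, and $[0,p]$ and $I$ are top sets for $l$ against $z^\varepsilon$. The profile is then weakly payoff monotone, because one bid can be more likely than another only if one of the agent's two sets contains the first and not the second.

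\medskip
\textbf{Agent $h$.} By \eqref{eq:step}, the increment $D_h(b|\one_I)$ is zero for $b<y$; at least $k+1-m>0$ for $b\in I$; equal to $k-m\geq0$ for $b=p$; and negative for $b>p$. Hence,
\begin{equation}\label{eq:S}
S\cap[0,d]=I,
\end{equation}
and against $\one_I$ the bid $p$ is optimal and strictly better than each other bid except possibly $d$. Moreover, $S$ is a top set against $\one_I$ by definition. These strict comparisons persist against $x^\varepsilon$ for small $\varepsilon$. The remaining comparison, of $p$ with $d$, is
\[D_h(p|x^\varepsilon)=(k-m)+\varepsilon(2k-m-y),\]
which is positive for small $\varepsilon$ by \eqref{eq:star}.

\medskip
\textbf{Agent $l$.} The set $[0,p]$ is a top set against $\delta_p$, and thus against $z^\varepsilon$ for small $\varepsilon$. It remains to show that each $b\in I$ is strictly better than $p$ and than each $a<y$.

If $p>c_l$, then $b$ is strictly better than $p$ against $\delta_p$, and this persists. If $p=c_l$, then $b=d\geq1$, and \eqref{eq:step} gives $D_l(p|z^\varepsilon)=-\sum_{r<d}z^\varepsilon(r)<0$.

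Now let $0\leq a<y$, and write $j:=b-y\geq0$ and $s:=b-c_l\leq t$. By \eqref{eq:diff} and \eqref{eq:S}, $U_l(b|z^\varepsilon)-U_l(a|z^\varepsilon)=\varepsilon G+O(\varepsilon^2)$, where
\[G:=(c_l-b)+\sum_{y\leq r<b}(2c_l-b-r)=\frac{j(j+1)}{2}-(2j+1)s.\]
Since $y>0$, we have $j-s=m-t=\max\{3t,1\}$. If $s\leq0$, then $G>0$ because $j$ and $s$ are not both zero. If $s>0$, then $j\geq s+3t\geq4s$, so $G\geq2s(j+1)-(2j+1)s=s>0$. Thus, $b$ is strictly better than $a$ for small $\varepsilon$.

\medskip
As $\varepsilon\to0$, the profiles converge to $(\one_I/(m+1),\delta_p)$. We saw that $p$ is optimal for $h$ against $\one_I$, and each bid below $p$ is optimal for $l$ against $\delta_p$. Thus, the limit is an efficient empirical equilibrium with price $p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:WB}}]
Let $p$ be the price of $\sigma$, and let
\[\alpha:=(c_h+1)/2,\qquad\beta:=(4c_l+c_h+4)/5.\]
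Since $\pi_h(\sigma)=2c_h-p$, the four conditions in the theorem read $p=c_l$, $p\leq\alpha$, $p\leq\beta$, and $p<\beta$. We check that the applicable one is equivalent to \eqref{eq:star}.

The price $c_l$ always satisfies \eqref{eq:star}. At the price $c_l+1$ we have $k=ES(v)-1$ and $m=1\leq y$, so \eqref{eq:star} holds exactly when $ES(v)>2$. If $ES(v)=2$, the price $c_l+2$ has $k=0<m$. This proves statement~1.

Let $ES(v)>2$. The prices $c_l$ and $c_l+1$ satisfy the applicable condition, because $c_l+1<\beta$, and because $c_l+1\leq\alpha$ when $8c_l\leq3c_h$. So let $p\geq c_l+2$. Then
\[k-m=\max\{k-d,\,k-4t\}=\max\{2(\alpha-p),\,5(\beta-p)\},\]
which has the sign of $\max\{\alpha,\beta\}-p$. Note that $\beta-\alpha=(8c_l-3c_h+3)/10$.

Suppose that $8c_l\leq3c_h$. Then $\beta<\alpha+1/2$. Since $2\alpha$ is an integer, $k\geq m$ implies $p\leq\alpha$. Conversely, $p\leq\alpha$ means $k\geq d=m+y$, which implies \eqref{eq:star} because $m>0$. This proves statement~2.

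Suppose that $8c_l>3c_h$. Then $\beta>\alpha$, so \eqref{eq:star} holds for $p<\beta$ and fails for $p>\beta$. At $p=\beta$ we have $k=m=4t$, $y=c_l-3t$, and $5t=c_h-c_l-1$. Thus, \eqref{eq:star} becomes $c_l<7t$, i.e., $12c_l<7c_h-7$, i.e., $v_l<7v_h/12-7/6$. This proves statements~3 and~4.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:LB}}]
Let $u_i'$ be agent $i$'s payoff in WB when $c_i$ is replaced by $c_i':=\pbar-c_i$. Comparing the cases $b>r$, $b=r$, and $b<r$ gives
\[u_i'(\pbar-b,\pbar-r)-c_i'=\hat u_i(b,r)-c_i.\]
Thus, the reflection $b\mapsto\pbar-b$ turns LB into this WB, up to a constant in each agent's payoff. It preserves Nash equilibrium, weak payoff monotonicity, and limits. Since $2\leq c_h'<c_l'\leq\pbar-2$, the new game satisfies our assumptions, with $l$ as the high value agent and with the same equity surplus. Efficiency is preserved as well, because $h$ outbids $l$ before the reflection exactly when $l$ outbids $h$ after it. Now apply Theorem~\ref{thm:WB}. The inequality $8c_h'\leq3c_l'$ is $c_h\geq\theta$, and the inequality $12c_h'<7c_l'-7$ is $c_h>\tau$. The bounds on the high value agent's payoff in excess of $c_l'$ become the stated bounds on $\pi_l(\sigma)-c_l$.
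\end{proof}

\end{document}
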